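\documentclass{amsart}
\usepackage{amssymb}

\title[Divergence of $p$-adic multiple polylogarithms]
{Divergence of $p$-adic multiple polylogarithms \\
--- non-vanishing of $p$-adic multiple zeta values and random continuants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{eg}[thm]{Examples}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}
\newcommand{\E}{\mathbf E}
\newcommand{\bk}{\mathbf k}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
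Furusho proved that the $p$-adic multiple polylogarithm
$Li_{k_1,\dots,k_m}(z)$ has a limit at $z=1$ if $k_m>1$, and observed that
for $k_m=1$ both convergence and divergence occur. We prove quantitative
converses of his theorem. For $p=2$, a positive proportion of the $2$-adic
multiple zeta values of each weight $n\geqslant5$ are non-zero, uniformly in
$n$. Hence the limit diverges for a positive proportion of the indices with
$k_m=1$. For odd $p$, at least $2^{(1-1/p^2)n}$ values of each large weight
$n$ are non-zero, and the number of divergent indices exceeds
$2^n/n^{2+\varepsilon}$ for infinitely many $n$. The main tools are a
factorization which computes the $p$-adic Drinfel'd associator and a
theorem on the coefficients of random continuants over $\F_2$.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The purpose of this paper is to measure how far the hypothesis in the
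existence theorem for $p$-adic multiple zeta values \cite{F1} is necessary.

An {\sf index} is a tuple $\bk=(k_1,\dots,k_m)$ of positive integers. Its
{\sf weight} is $k_1+\dots+k_m$, and it is {\sf admissible} if $k_m>1$.
Over the complex numbers, the {\sf multiple polylogarithm}
\[
Li_{\bk}(z)=\sum_{0<n_1<\dots<n_m}\frac{z^{n_m}}{n_1^{k_1}\cdots n_m^{k_m}}
\]
has a limit at $z=1$ if and only if $\bk$ is admissible. Furusho continued
the same series $p$-adically by Coleman integration. He proved that the
$p$-adic limit at $1$ exists for admissible $\bk$ and is independent of the
branch of the logarithm (\cite{F1} Theorems 2.13 and 2.18). This limit is the
{\sf $p$-adic multiple zeta value} $\zeta_p(\bk)$.

The other half of the complex statement was left open (\cite{F1} Note 2.21
and Remark 2.24). It fails in its literal form, for example for $(2,1)$.
For admissible $\bk$, the limit for $(\bk,1)$ diverges exactly when
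$\zeta_p(\bk)\neq0$. So we face a non-vanishing problem, and the positivity
which settles it over $\R$ is not available.

For $m=1$, Coleman's formula \cite{C} reduces the problem to the
Kubota--Leopoldt $L$-function, and there are also irrationality results
(\cite{Ca}, \cite{LS}, \cite{LLS}). For general $m$, the closest work known
to us is Jarossay's \cite{J}. He attaches to each index an infinite sequence
of sums of products of $p$-adic multiple zeta values, and shows that some
term of the sequence is non-zero. Chatzistamatiou \cite{Ch} and
Akagi--Hirose--Yasuda \cite{AHY} bound the valuations from below. These
results do not say how often $\zeta_p(\bk)$ is non-zero.

In weight $n\geqslant2$ there are $2^{n-2}$ admissible indices and $2^{n-2}$
indices with $k_m=1$. Let $N_p(n)$ count the former ones with
$\zeta_p(\bk)\ne0$, and let $D_p(n)$ count the latter ones for which the limit
diverges. Our main result determines their order of magnitude for $p=2$.

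\medskip\noindent
{\bf Theorem \ref{two}.}
{\it There is a constant $c>0$ such that
$D_2(n+1)\geqslant N_2(n)\geqslant c\,2^n$ for every $n\geqslant5$.}
\medskip

For odd primes we obtain two weaker bounds. The first holds in all large
weights, and the second gives the optimal exponential rate along a
subsequence.

\medskip\noindent
{\bf Theorem \ref{odd}.}
{\it If $p$ is odd, then
$D_p(n+1)\geqslant N_p(n)\geqslant2^{(1-1/p^2)n}$ for all large $n$.}

\medskip\noindent
{\bf Theorem \ref{rate}.}
{\it For every prime $p$, we have $\sum_n n\,2^{-n}D_p(n)=\infty$.}
\medskip

We expect that almost all indices with $k_m=1$ diverge, for every $p$.
We do not prove this (see Question \ref{quest}).

The paper is arranged as follows. In \S\ref{review} we recall what we need
from the theory of $p$-adic multiple zeta values, and in \S\ref{results} we
state our results precisely. In \S\ref{assoc} we compute the $p$-adic
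Drinfel'd associator by factoring the parallel transport between two lifts of
Frobenius. For $p=2$, this expresses $\zeta_2(\bk)/2$ modulo $2$ as a
coefficient of a continuant in two variables (Theorem \ref{explicit}). In
\S\ref{random} we show that such a coefficient of a random continuant is
non-zero with probability bounded from below (Proposition \ref{hit}).
The three theorems are proved in \S\ref{proofs}.

\section{Review of $p$-adic multiple zeta values}\label{review}

We fix a prime $p$ and a branch of the $p$-adic logarithm. The valuation
$v_p$ is normalized by $v_p(p)=1$.

\subsection{The limit at $1$}
The limit $\lim'_{z\to1}$ is taken along sequences which lie in a finitely
ramified extension of $\Q_p$ (\cite{F1} Notation 2.12). We say that $\bk$
{\sf diverges} if $\lim'_{z\to1}Li_{\bk}(z)$ does not exist. On the residue
disc of $1$ we have $Li_{\bk}(z)=\sum_if_i(z)\log^i(1-z)$ with $f_i$
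analytic. Put
\[
\zeta_p^I(\bk)=\sum_if_i(1)\tau^i\in\Q_p[\tau].
\]
The limit exists if and only if this polynomial is constant, and it is then
equal to that constant (proof of \cite{F1} Theorem 2.13). The equation
$dLi_{\bk,1}=Li_{\bk}\,dz/(1-z)$ gives
$\frac{d}{d\tau}\zeta^I_p(\bk,1)=-\zeta_p^I(\bk)$. Therefore
\begin{equation}\label{crit}
(\bk,1)\text{ diverges}\iff\zeta_p^I(\bk)\neq0 .
\end{equation}
In particular $D_p(n+1)\geqslant N_p(n)$.

We also use the following theorem of Besser--Furusho \cite{BF} and
Furusho--Jafari (\cite{FJ} Theorem 0.1). There is a linear endomorphism
$\mathbb L_p$ of $\Q_p[\tau]$ which fixes the constants, such that the
polynomials $\mathbb L_p(\zeta^I_p(\bk))$ satisfy the {\sf harmonic product
formulae}. This means that they multiply in the same way as the series
$\sum_{i_1<\dots<i_m}x_{i_1}^{k_1}\cdots x_{i_m}^{k_m}$.

Coleman's formula reads $\zeta_p(n)=\frac{p^n}{p^n-1}L_p(n,\omega^{1-n})$
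(\cite{F1} Examples 2.19). For even $i$, the function $(s-1)L_p(s,\omega^i)$
is analytic on $\Z_p$ and not identically zero (\cite{W} Chapter 5). So
\begin{equation}\label{single}
\zeta_p(n)\ne0\quad\text{for all large odd }n.
\end{equation}
The von Staudt--Clausen theorem gives, for odd $n>1$ with $(p-1)\mid(n-1)$,
\begin{equation}\label{pole}
v_p(\zeta_p(n))=n-1-v_p(n-1).
\end{equation}

\subsection{The $p$-adic KZ equation}
For a word $W$ in the letters $A,B$, we denote its length by $|W|$ and its
coefficient in a series $F$ by $F[W]$. The {\sf $p$-adic KZ equation} is
\[
dG=\omega_{KZ}\,G,\qquad \omega_{KZ}=\Bigl(\frac Az+\frac B{z-1}\Bigr)dz .
\]
Two invertible solutions whose coefficients are Coleman functions differ by a
constant factor on the right (\cite{F1} Lemma 3.4). There are unique such
solutions $G_0=P_0(z)z^A$ and $G_1=P_1(z)(1-z)^B$ for which $P_i$ is analytic
on the residue disc of $i$ and $P_i(i)=1$. The {\sf $p$-adic Drinfel'd
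associator} is $\Phi=G_1^{-1}G_0$. By \cite{F1} Theorem 3.30, we have
$\Phi[A]=\Phi[B]=0$ and
\[
\Phi[A^{k_m-1}B\cdots A^{k_1-1}B]=(-1)^m\zeta_p(\bk)\qquad(k_m>1).
\]
So $N_p(n)$ counts the words $W$ of length $n$ which begin with $A$, end with
$B$ and have $\Phi[W]\neq0$.

Finally, a Coleman function which vanishes on a residue disc is zero
(\cite{F1} Proposition 2.4), and the pull-back of a Coleman function by a lift
of Frobenius is a Coleman function (\cite{C}, \cite{Bes} \S4).

\section{Main results}\label{results}

The proofs of the following statements are given in \S\ref{proofs}.

\begin{thm}\label{two}
There is a constant $c>0$ such that
\[
D_2(n+1)\geqslant N_2(n)\geqslant c\,2^n\qquad\text{for every }n\geqslant5 .
\]
More precisely, for every large $n$, at least $c\,2^n$ admissible indices
$\bk$ of weight $n$ satisfy $\zeta_2(\bk)\not\equiv0\pmod 8$.
\end{thm}

This is best possible up to the value of $c$, which we do not compute. The
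weight $4$ must be excluded because all values of weight $4$ vanish
(\cite{F1} Examples 2.19 and 2.23).

\begin{thm}\label{odd}
Let $p$ be odd and put $h_p=H\bigl(\frac{p-1}{2p}\bigr)$, where
$H(t)=-t\log_2t-(1-t)\log_2(1-t)$. Then, for large $n$,
\[
D_p(n+1)\geqslant N_p(n)\geqslant2^{\,h_pn-O_p(\sqrt n\log n)}
\geqslant2^{(1-1/p^2)n}.
\]
\end{thm}

\begin{thm}\label{rate}
For every prime $p$, we have $\sum_nn\,2^{-n}D_p(n)=\infty$. In particular,
for each $\varepsilon>0$ there are infinitely many $n$ with
$D_p(n)>2^n/n^{2+\varepsilon}$.
\end{thm}

No regularity of $p$ and no case of the higher Leopoldt conjecture is
assumed. Since $\zeta_p(2k)=0$, the limit for $(2k,1)$ exists for every $k$,
so infinitely many exceptions do occur. We leave the following open.

\begin{q}\label{quest}
Does $D_p(n)/2^{n-2}$ tend to $1$ for every prime $p$?
\end{q}

\section{The $p$-adic Drinfel'd associator and two lifts of Frobenius}
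\label{assoc}

In \S\ref{fact} we express $\Phi$ through an explicit series. In
\S\ref{modeight} we reduce this expression modulo $4$ and $8$ for $p=2$.

\subsection{A factorization}\label{fact}

\begin{nota}
Let $\partial$ be the derivation of $\Z[\alpha,\beta]$ with
$\partial\alpha=-\alpha^2$ and $\partial\beta=-\beta^2$. Put
\[
\Omega=\alpha A+\beta B,\qquad C_0=1,\qquad C_{j+1}=\partial C_j+C_j\Omega .
\]
With $\alpha=1/z$ and $\beta=1/(z-1)$, the $j$-th derivative of a solution $G$
of the KZ equation is $C_jG$. Suppose that $W$ has $a$ letters $A$ and $b$
letters $B$. Then $C_j[W]$ is homogeneous of degree $j$ and divisible by
$\alpha^a\beta^b$, and $C_{a+b}[W]=\alpha^a\beta^b$.
\end{nota}

Put $\phi_0(z)=z^p$ and $\phi_1(z)=1-(1-z)^p$. We use the coordinate
$x=z/(1-z)$, in which $z=0,1,\infty$ become $x=0,\infty,-1$. With
\[
g(x)=\frac{(1+x)^p-1-x^p}{p}=\sum_{i=1}^{p-1}g_ix^i\qquad(g_i\in\Z_p^\times)
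\]
we have $(\phi_1-\phi_0)/\phi_0=pgx^{-p}$ and
$(\phi_1-\phi_0)/(\phi_0-1)=-pg/(1+pg)$. So for $|z|_p=|z-1|_p=1$, Taylor's
formula gives $G_0\circ\phi_1=T\cdot(G_0\circ\phi_0)$, where
\begin{equation}\label{T}
T[W]=\sum_{j\geqslant|W|}\frac{p^j}{j!}\,g^j\,
C_j[W]\Bigl(x^{-p},\frac{-1}{1+pg}\Bigr).
\end{equation}
The polynomial $C_j[W]/j!$ is the coefficient of $h^j$ in a $|W|$-fold
iterated integral of the forms $\alpha\,dh/(1+\alpha h)$ and
$\beta\,dh/(1+\beta h)$. Hence its coefficients have absolute value at most
$j^{|W|}$. It follows that \eqref{T} converges on the annulus
$\varrho^{-1}\leqslant|x|_p\leqslant\varrho$, where we fix $\varrho\in p^{\Q}$
with $1<\varrho^{p-1}<p$.

There is a unique factorization
\begin{equation}\label{birk}
T=T_-\,\Theta\,T_+
\end{equation}
into series in which the empty word has coefficient $1$, such that for
non-empty $W$ the Laurent series $T_-[W]$, $\Theta[W]$, $T_+[W]$ involve only
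negative, zero and positive powers of $x$ respectively. Indeed, \eqref{birk}
expresses $T_-[W]+\Theta[W]+T_+[W]$ as $T[W]$ minus products of coefficients
of shorter words. This is the usual recursion for a Birkhoff factorization.
It gives
\begin{equation}\label{multi}
\Theta[W]=\sum_{l\geqslant1}\ \sum_{W=U_1\cdots U_l}
\Lambda_l\bigl(T[U_1],\dots,T[U_l]\bigr),
\end{equation}
and similar formulae for $T_\pm$. Here the $U_i$ are non-empty, and
$\Lambda_l$ is a multilinear map, independent of $W$, built from sums,
differences, products and the three projections.

\begin{prop}\label{frob}
$\Phi(A,B)=\Theta\cdot\Phi(pA,\,p\,\Theta^{-1}B\Theta)$.
\end{prop}

\begin{proof}
Put $B'=\Theta^{-1}B\Theta$ and
\[
Y=T_+\cdot(G_0\circ\phi_0)=\Theta^{-1}T_-^{-1}\cdot(G_0\circ\phi_1).
\]
Since $T_\pm$ are overconvergent, both expressions have Coleman functions as
coefficients. They agree on a residue disc, hence everywhere.

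On $|x|_p\leqslant\varrho$, the only poles of $\phi_0^*\omega_{KZ}$ are simple
poles at $z=0,\infty$, and the residue at $0$ is $pA$. On
$|x|_p\geqslant\varrho^{-1}$, the only poles of $\phi_1^*\omega_{KZ}$ are
simple poles at $z=1,\infty$, and the residue at $1$ is $pB$. So the two
expressions for $dY\cdot Y^{-1}$ glue to a form on $\mathbf P^1$ with simple
poles at $0,1,\infty$ and residues $pA$, $pB'$ at $0$, $1$. Thus $Y$ solves the
KZ equation for $(pA,pB')$.

On the residue disc of $0$, the series $Yz^{-pA}$ is analytic with value $1$
at $0$. Hence $Y=G_0(pA,pB')$. On the residue disc of $1$ we have
\[
Y=\Theta^{-1}T_-^{-1}(P_1\circ\phi_1)\Theta\cdot(1-z)^{pB'}\cdot\Theta^{-1}\Phi .
\]
Hence $Y=G_1(pA,pB')\,\Theta^{-1}\Phi$. We conclude by comparing the two.
\end{proof}

\begin{rem}
This is a form of the relation between $\Phi$ and the Frobenius action in
\cite{F2}. The comparison of lifts of Frobenius by Taylor's formula is used in
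the same setting in \cite{D} and \cite{Ch}. What we need in addition is the
explicit description \eqref{multi}.
\end{rem}

Put $\mu_n=\min_{j\geqslant n}v_p(p^j/j!)$, so that
$\mu_n+\mu_{n'}\geqslant\mu_{n+n'}$. By \eqref{T} and \eqref{multi}, the
coefficients of a word of length $n$ in $T$, $T_\pm$ and $\Theta^{\pm1}$ are
divisible by $p^{\mu_n}$. By Proposition \ref{frob} and induction on $n$, the
same holds for $\Phi$; this recovers the bound of \cite{Ch} and \cite{AHY}.
In $\Phi(pA,pB')$, each $\Phi[U]$ carries the extra factor $p^{|U|}$, and
$\Phi[U]=0$ for $|U|=1$. Therefore
\begin{equation}\label{phitheta}
\Phi[W]\equiv\Theta[W]\pmod{p^{\mu_{|W|}+2}} .
\end{equation}

\subsection{Explicit formulae for $p=2$}\label{modeight}
Here $p=2$. Then $g=x$, and $v_2(2^j/j!)$ is the binary digit sum $s_2(j)$.
So $\mu_n=1$ for all $n\geqslant1$.

\begin{nota}
We write $\CT$ for the constant term, and put $\mathcal P=\{1,2,4,\dots\}$.
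To a word $W$ of length $n$ we attach $w_1,\dots,w_n\in\{\alpha,\beta\}$, by
reading $W$ from the left and replacing $A,B$ by $\alpha,\beta$. Put
\[
m(w)=\begin{pmatrix}w&1\\1&0\end{pmatrix},\qquad M(w)=w\cdot m(w).
\]
Let $Q(W)\in\F_2[\alpha,\beta]$ be the upper left entry of
$M(w_n)\cdots M(w_1)$. It is $w_1\cdots w_n$ times the {\sf continuant} of
$w_1,\dots,w_n$. Equivalently, it is the sum over the tilings of $W$ by single
letters of weight $w_t^2$ and adjacent pairs of weight $w_tw_{t+1}$. Let
$S(W)$ be the sum of the terms $(\alpha/\beta)^i$ with $i>0$ in
$\sum_{q\in\mathcal P}(\alpha\beta)^{-q}Q(W)$.
\end{nota}

\begin{thm}[Explicit Formulae]\label{explicit}
Let $W$ be a word with $a$ letters $A$ and $b$ letters $B$, and let
$n=a+b\geqslant3$.
\begin{enumerate}
\item[(a)] We have
$\displaystyle\frac{\Phi[W]}2\equiv
\CT\sum_{q\in\mathcal P}(\alpha\beta)^{-q}Q(W)\pmod2$.
\item[(b)] Suppose that $|a-b|>|n-2^s|+2n^{1/4}$ for some integer
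$s\geqslant1$. Then $4\mid\Phi[W]$, and modulo $2$,
\[
\frac{\Phi[W]}4\equiv\CT\Biggl(\sum_{s_2(q)=2}(\alpha\beta)^{-q}Q(W)
+\sum_{W=UV}\ \sum_{\substack{q'\in\mathcal P\\ q'\geqslant n^{1/4}}}
(\alpha\beta)^{-q'}S(U)Q(V)\Biggr),
\]
where $U$ and $V$ are non-empty.
\end{enumerate}
\end{thm}

\begin{proof}
We have
\[
C_{j+2}=C_jC_2+2(\partial C_j)\Omega+\partial^2C_j,\qquad
C_2=\Omega^2-\alpha^2A-\beta^2B,
\]
and $\partial^2$ maps $\Z[\alpha,\beta]$ into $2\Z[\alpha,\beta]$. So
$C_{2q}\equiv C_2^q\pmod 2$, and $C_{2q}[W]$ reduces to the part of $Q(W)$ of
degree $2q$. The exponents in $Q(W)$ lie in $[a,2a]\times[b,2b]$. Modulo $4$,
the last two terms of the recursion are used at most once in total. So the
exponents in $C_{2q}[W]\bmod4$ lie in $[a,2a+2]\times[b,2b+2]$.

By \eqref{T}, for every non-empty word $U$,
\begin{equation}\label{Tfour}
T[U]\equiv2\sum_{j\in\mathcal P}C_j[U](x^{-1},x)\pmod4 .
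\end{equation}
By \eqref{birk}, $T_-[U]$ and $T_+[U]$ are congruent modulo $4$ to the negative
and positive parts of $T[U]$. By \eqref{birk} and \eqref{phitheta},
\begin{equation}\label{eight}
\Phi[W]\equiv\CT\,T[W]-\sum_{W=UV}\CT\bigl(T_-[U]\,T_+[V]\bigr)\pmod 8 .
\end{equation}
Reducing modulo $4$, we obtain (a).

For (b), put $d=|a-b|$. By hypothesis, the interval
\[
\mathcal I=\bigl[\tfrac{n+d}2-n^{1/4},\ n-d+2\bigr]
\]
contains no power of $2$. Consider the $j$-th term of \eqref{T}. Apart from
the factor $2^j/j!$, a monomial $\alpha^{i_1}\beta^{i_2}$ of $C_j[W]$
contributes $\pm x^{i_2-i_1}(1+2i_2x)$ modulo $4$. If $j=2q$ with
$q\in\mathcal P$, a constant term can come only from $i_1=i_2=q$. The
coefficient of this monomial is divisible by $4$, since $q\notin\mathcal I$.
The terms with $s_2(j)\geqslant3$ vanish modulo $8$. Those with $s_2(j)=2$
contribute only for even $j$, and they give the first sum in (b).

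Now insert \eqref{Tfour} into the sum in \eqref{eight}. The terms with $j=1$
drop out by parity, as $n\geqslant3$. We obtain the second sum in (b), but
taken over all $q'\in\mathcal P$. In a non-zero term of it, there is
$q\in\mathcal P$ such that $(\alpha\beta)^{q+q'}$ is a product of monomials of
$Q(U)$ and $Q(V)$. Hence $\frac{n+d}2\leqslant q+q'\leqslant n-d$. If
$q'<n^{1/4}$, this forces $q\in\mathcal I$, which is impossible.
\end{proof}

\begin{eg}
From $Q(A^2B)=\alpha^4\beta^2+\alpha^3\beta+\alpha^2\beta^2$ we get
$\zeta_2(3)\equiv2\pmod4$, in agreement with \eqref{pole}. In weight $5$ we get
$\zeta_2(2,3)\equiv\zeta_2(3,2)\equiv2$ and
$\zeta_2(5)\equiv\zeta_2(1,4)\equiv0\pmod4$.
\end{eg}

\section{Random continuants}\label{random}

In this section $w_1,w_2,\dots$ are independent and uniformly distributed in
$\{\alpha,\beta\}$. We must show that the set of exponents of $Q(W)$ rarely has
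a large hole around a given point. In \S\ref{growth} we show that the edge of a
large hole moves inwards on average. In \S\ref{coeff} we deduce the
non-vanishing of a prescribed coefficient. The first step is an analogue of
Furstenberg's positivity of Lyapunov exponents \cite{Fur}, and the second uses
the standard drift method (cf. \cite{H}). We prove all that we use.

\begin{defn}
A {\sf configuration} is a column $\eta={}^t(K,K')$ of two arbitrary, possibly
infinite, sums of monomials $\alpha^{i_1}\beta^{i_2}$ with
$(i_1,i_2)\in\Z^2$ and coefficients in $\F_2$. Its {\sf support}
$\supp\eta\subset\Z^2$ is the set of exponents which occur in $K$ or $K'$. It is
{\sf even} if $i_1+i_2$ is always even in $K$ and always odd in $K'$.
\end{defn}

Matrices of Laurent polynomials act on configurations, and $M(w)$ preserves
the even ones. We put
\[
u=1+\alpha/\beta,\qquad\theta=2^{-10},\qquad
\mathcal K=\bigl\{\nu\in\R^2:\ |\nu_i-\tfrac12-\theta|\leqslant\theta/5
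\ \ (i=1,2)\bigr\}.
\]

\subsection{Growth of degrees}\label{growth}
Let $e=(e_1,e_2)$ be a unit vector. For a sum of monomials or a configuration,
let $\deg$ be the supremum of $\langle e,\cdot\rangle$ on its support. The
degree of a sum of two terms is at most the larger of the two degrees, with
equality if they differ. Define a symmetric function $\gamma(e)$ as follows:
for $e_1\geqslant e_2$,
\[
\gamma(e)=\begin{cases}e_1/128&\text{if $e_1>0$ and $e_2\geqslant-2e_1$},\\
0&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{degree}
There is an absolute constant $c_1$ such that, whenever $\ell\geqslant2$ and
$|\deg((\alpha+\beta)\eta)|\leqslant1$,
\[
\E\min\bigl(\deg(m(w_\ell)\cdots m(w_1)\eta),\,2\ell\bigr)
\geqslant\gamma(e)\ell-c_1 .
\]
\end{lem}

\begin{proof}
We may assume $e_1\geqslant e_2$. Write
$\eta_t=m(w_t)\cdots m(w_1)\eta={}^t(K_t,K_{t-1})$, so that
$K_{t+1}=w_{t+1}K_t+K_{t-1}$. Put $d_t=\deg\eta_t$. The entries of
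$m(w)^{\pm1}$ are $0$, $1$ and $w$. So if $d_0=\infty$, all $d_t$ are infinite
and we are done. Otherwise $|d_{t+1}-d_t|\leqslant\max(e_1,0)$ and
$d_0\geqslant-2$. If $e_1\neq e_2$, we also have $d_0\leqslant2$, so the
truncation at $2\ell$ has no effect. Put
$y_t=\deg K_t-\deg K_{t-1}\in[-\infty,\infty]$.

{\it Case $e_1\leqslant0$.} Here $d_t$ is constant.

{\it Case $e_2\leqslant0<e_1$.} Rescale the degree so that $e_1=1$. Put
\[
\Psi_t=d_t+\psi(y_t),\qquad\psi(y)=\tfrac12\max(-1,\min(y,1)).
\]
Let $s_t$ be the sum of the two possible values of $\Psi_{t+1}-\Psi_t$. The
letter $\beta$ never changes $d_t$, and if $y_t<0$ it gives $y_{t+1}=-y_t$.
\begin{itemize}
\item If $y_t>-1$, the letter $\alpha$ gives $y_{t+1}=1$ and raises $d_t$ by
$1+\min(y_t,0)$. So $s_t\geqslant1+\min(y_t,0)-2\psi(y_t)$. This bound is
non-negative, and it equals $1$ if $y_t\leqslant0$.
\item If $y_t<-1$, both letters keep $d_t$ and give $y_{t+1}=-y_t$. So $s_t=2$.
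\item If $y_t=-1$, let $y'$ be the value of $y_{t+1}$ after $\alpha$. This
letter changes $d_t$ by $\max(y',0)-1$. So
$s_t=\frac12+\max(y',0)+\psi(y')$. This is non-negative, and at least
$\frac12$ if $y'\geqslant0$.
\end{itemize}
Thus $\Psi_t$ is a submartingale, which suffices if $e_2<-2$.

Suppose $e_2\geqslant-2$. From any state, a suitable letter leads to a state
with $y_t>0$. If we continue with $\alpha$ and $\beta$, then
$\deg K_{t+1}=\deg K_t+1$ and $y_{t+2}\leqslant0$. If $y_{t+2}\ne-1$, we have
$s_{t+2}\geqslant1$. If $y_{t+2}=-1$, then $\deg K_{t+2}=\deg K_t$. In
characteristic $2$, a further $\alpha$ gives
\[
K_{t+3}=\alpha^2\beta K_t+(\alpha\beta+1)K_{t-1}.
\]
The first term has the larger degree, so $y'=2+e_2\geqslant0$ and
$s_{t+2}\geqslant\frac12$. Hence, from any state, three steps lead with
probability at least $\frac18$ to a state whose expected increment is at least
$\frac14$. So $\E\Psi_t$ grows by at least $\frac1{32}$ every four steps.

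{\it Case $0<e_2<e_1$.} Once $y_t\geqslant0$, this inequality persists, and
each letter $w$ raises $d_t$ by $\deg w$. The two possible values of $K_{t+1}$
add up to $(\alpha+\beta)K_t$, so at least one of them gives $y_{t+1}>0$. The
waiting time for $y_t\geqslant0$ therefore has mean at most $2$, and
$\E d_\ell\geqslant\ell(e_1+e_2)/2-6$.

{\it Case $0<e_2=e_1$.} Take two sequences of length $\ell$ which agree in the
first $t$ places and continue as $\alpha v$ and $\beta v'$. Here $v$ and $v'$
have length $l=\ell-t-1$. With $k(\cdot)$ denoting the continuant,
\[
K_\ell=k(\alpha v)K_t+k(v)K_{t-1},\qquad
K'_\ell=k(\beta v')K_t+k(v')K_{t-1}.
\]
The determinant of this system vanishes for $\alpha=\beta$, so it equals
$(\alpha+\beta)D$ for a polynomial $D$. The top homogeneous part of $D$ is a
single monomial of total degree $2l$. So multiplication by $D$ raises finite
degrees by exactly $2le_1$. By Cramer's rule,
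\[
\max(d_\ell,d'_\ell)\geqslant\deg((\alpha+\beta)\eta_t)+2le_1-(l+1)e_1
\geqslant(\ell-2t-2)e_1-1 .
\]
Hence all sequences with $d_\ell<\ell e_1/2-3$ have a common initial segment of
length at least $\ell/4$. Their total probability is at most $2^{-\ell/4}$, and
for them $d_\ell\geqslant-\ell-2$. The claim follows.
\end{proof}

\begin{lem}\label{drift}
There are constants $\ell\geqslant2$, $\epsilon>0$, $\kappa\in(0,1)$ and $c_2$
with the following property. Let $u\eta\ne0$, $z\in\R^2$ and
$\nu\in\mathcal K$. Put
\[
\rho=\dist(z,\supp u\eta),\qquad
\rho'=\dist\bigl(z+\ell\nu,\ \supp M(w_\ell)\cdots M(w_1)\eta\bigr).
\]
Then $\rho'\leqslant\rho+4\ell$ and
$\E\exp(\epsilon\rho')\leqslant\kappa\exp(\epsilon\rho)+c_2$.
\end{lem}

\begin{proof}
The entries of $M(w)^{-1}$ are $0$, $1$ and $w^{-1}$. So each point of
$\supp u\eta$ is within $\ell+\sqrt2$ of $\supp M(w_\ell)\cdots M(w_1)\eta$.
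Since $|\nu|\leqslant1$, the first inequality follows.

For every unit vector $e$ and every $\nu\in\mathcal K$, we have
\begin{equation}\label{margin}
\langle e,\nu\rangle-\tfrac12(e_1+e_2)-\gamma(e)\leqslant-\theta/6 .
\end{equation}
Indeed, let $e_1\geqslant e_2$. The left side is at most $0.8\,\theta e_2$ if
$e_1\leqslant0$, at most $0.2\,\theta e_2$ if $e_2<-2e_1<0$, and at most
$-5.6\,\theta e_1$ otherwise. Fix $\ell\geqslant2$ with
$\theta\ell/6\geqslant c_1+2$, and put $X=\max(\rho'-\rho,-4\ell)$.

We claim that $\E X\leqslant-1$ whenever $\rho$ exceeds a constant $\rho_*$.
If not, take a sequence of counterexamples with $\rho\to\infty$. By
translation, we may assume that $0$ is a point of $\supp u\eta$ nearest to $z$.
Along a subsequence, $z/\rho$ tends to a unit vector $e$, the vector $\nu$
converges, and $\eta$ converges coefficient by coefficient. We denote the
limits again by $\nu$ and $\eta$. Then $\deg u\eta=0$ with respect to $e$.

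Each point $y$ in the support of the limit $M(w_\ell)\cdots M(w_1)\eta$
eventually belongs to the corresponding support in the sequence. It therefore
gives $\limsup(\rho'-\rho)\leqslant\langle e,\ell\nu-y\rangle$. Hence
\[
\limsup X\leqslant\ell\langle e,\nu\rangle-\sum_{t=1}^\ell\deg w_t
-\min\bigl(\deg(m(w_\ell)\cdots m(w_1)\eta),2\ell\bigr),
\]
because the right side is at least $-4\ell$. By Lemma \ref{degree} and
\eqref{margin}, the mean of the right side is at most $-2$. This contradiction
proves the claim.

Take $\epsilon=1/(32\ell^2)$. Since $|X|\leqslant4\ell$, for $\rho>\rho_*$ we get
$\E\exp(\epsilon X)\leqslant1-\epsilon+16\ell^2\epsilon^2=1-\epsilon/2$. So
$\kappa=1-\epsilon/2$ and $c_2=\exp(\epsilon(\rho_*+4\ell))$ will do.
\end{proof}

\subsection{Non-vanishing of a prescribed coefficient}\label{coeff}
We write $\CT_1\xi$ for the constant term of the first entry of a
configuration $\xi$.

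\begin{lem}\label{window}
For each $R>0$ there are integers $L,k\geqslant0$ and a point $y\in\Z^2$ with
the following property. If $\xi$ is even and $\dist(y,\supp u^k\xi)\leqslant R$,
then there are $v_1,\dots,v_L\in\{\alpha,\beta\}$ with
$\CT_1M(\beta)M(v_L)\cdots M(v_1)\xi=1$.
\end{lem}

\begin{proof}
Let $\mathcal V_l$ be the $\F_2$-span of the products of $l$ matrices
$M(\alpha)$, $M(\beta)$. Put $\delta=\alpha\beta(\alpha+\beta)$. For
$w\in\{\alpha,\beta\}$ we compute
\begin{gather*}
J:=M(\alpha)M(\beta)+M(\beta)M(\alpha)
=\begin{pmatrix}0&\delta\\ \delta&0\end{pmatrix},\\
M(w)J+JM(w)=w^2J,\qquad(M(w)J)^2=\delta^2w^2 .
\end{gather*}
So the scalar $\delta^2$ lies in $\mathcal V_4$, and $\delta^2w^2$ lies in both
$\mathcal V_5$ and $\mathcal V_6$. Let $h$ be a large integer. Multiplying $8h$
of these scalars, we get
\[
\delta^{16h}\alpha^{2i}\beta^{2j}\in\mathcal V_l\qquad
(3h\leqslant i,j\leqslant4h,\quad40h\leqslant l\leqslant44h).
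\]

Put $r=(1,0)M(\beta)$. Consider the
$\F_2[\alpha^{\pm2},\beta^{\pm2}]$-module generated by the rows in
$r\mathcal V_l$ for $l\leqslant3$. Since $rM(\beta)+\beta^2r=(\beta^2,0)$, it
contains $(1,0)\mathcal V_l$ for $l\leqslant2$. Among these rows are $(1,0)$,
$(\alpha^2,\alpha)$, $(\beta^2,\beta)$ and
$(\alpha^2\beta^2+\alpha\beta,\alpha^2\beta)$. So it contains the four rows
\[
(1,0),\quad(\alpha\beta,0),\quad(0,\alpha),\quad(0,\beta).
\]

Take $L=44h$, and suppose that $\CT(rZ\xi)=0$ for all $Z\in\mathcal V_L$. Then
$\CT(\delta^{16h}\alpha^{2i}\beta^{2j}r'\xi)=0$ for each of these four rows $r'$
and all $i,j\in[3h+c_3,4h-c_3]$, where $c_3$ is an absolute constant. As $\xi$ is
even, $\delta^{16h}(\alpha\beta)^{7h}\xi$ has no point of its support within
$h-2c_3-2$ of the origin. This configuration is a monomial times $u^{16h}\xi$.
So we take $h\geqslant R+2c_3+2$ and $k=16h$.
\end{proof}

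The next proposition allows extra terms $\sigma_t$ in the recursion. They
account for the second sum in Theorem \ref{explicit} (b).

\begin{prop}\label{hit}
There is $c_0>0$ such that the following holds for all large $N$. Let $\xi_0$
be an even configuration, and put
\[
\xi_t=M(w_t)\xi_{t-1}+\sigma_t\qquad(1\leqslant t\leqslant N),
\]
where $\sigma_t$ is even and depends only on $w_1,\dots,w_t$. Suppose that
there are points $z_0,\dots,z_N\in\R^2$ and a set $\Sigma\subset\Z^2$ such that:
\begin{enumerate}
\item[(i)] $z_N=0$, and $z_t-z_{t-1}\in\mathcal K$ for all $t$;
\item[(ii)] some homogeneous component of an entry of $\xi_0$ is a single
monomial, with exponent $z_0$;
\item[(iii)] $\Sigma$ contains every $\supp\sigma_t$, satisfies
$\Sigma+(1,-1)\subset\Sigma$, and has distance at least $N^{1/5}$ from every
$z_t$.
\end{enumerate}
Then, with probability at least $c_0$, we have $w_N=\beta$ and $\CT_1\xi_N=1$.
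\end{prop}

\begin{proof}
Take the constants of Lemma \ref{drift} and put $c_4=c_2/(1-\kappa)$. Choose $R$
with $(1+c_4)\exp(-\epsilon R)\leqslant\frac14$, and take $L,k,y$ from Lemma
\ref{window}. Write $N-L-1=t_0+f\ell$ with $0\leqslant t_0<\ell$. For
$0\leqslant i\leqslant f$, put $t_i=t_0+i\ell$ and
\[
\rho_i=\dist\bigl(z_{t_i}-z_{t_f}+y,\ \supp u^{k+f-i}\xi_{t_i}\bigr).
\]
The shift $y-z_{t_f}$ is bounded independently of $N$. By (iii), all the
configurations $u^j\sigma_t$ are supported in $\Sigma$. By (ii),
$z_0\in\supp u^{k+f}\xi_0$. As $t_0<\ell$, it follows that $\rho_0$ is bounded
by a constant $c_5$.

Suppose $\rho_i\leqslant\frac12N^{1/5}$, and put $\eta=u^{k+f-i-1}\xi_{t_i}$.
The configurations $u^{k+f-i-1}\xi_{t_{i+1}}$ and
$M(w_{t_{i+1}})\cdots M(w_{t_i+1})\eta$ agree outside the
$2\ell$-neighbourhood of $\Sigma$. Also
$z_{t_{i+1}}-z_{t_i}\in\ell\mathcal K$, by convexity. So for large $N$, the
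numbers $\rho_i,\rho_{i+1}$ are the numbers $\rho,\rho'$ of Lemma \ref{drift}.

Let $\mathcal E_i$ be the event that $\rho_j\leqslant\frac12N^{1/5}$ for all
$j<i$. By induction,
\[
\E\bigl(\exp(\epsilon\rho_i)\,1_{\mathcal E_i}\bigr)
\leqslant\kappa^i\exp(\epsilon c_5)+c_4 .
\]
By Markov's inequality, $\mathcal E_f$ fails with probability
$O(N\exp(-\frac12\epsilon N^{1/5}))$. For large $N$, the probability that
$\mathcal E_f$ holds and $\rho_f>R$ is at most $\frac14$. Hence
$\rho_f\leqslant R$ with probability at least $\frac12$.

In that event we apply Lemma \ref{window} to $\xi_{t_f}$. The terms $\sigma_t$
with $t>t_f$ are too far from the origin to affect $\CT_1\xi_N$. So some choice
of the last $L+1$ letters gives $w_N=\beta$ and $\CT_1\xi_N=1$. We may take
$c_0=2^{-L-2}$.
\end{proof}

\section{Proofs of main results}\label{proofs}

\subsection{The prime $2$}

\begin{proof}[Proof of Theorem \ref{two}]
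Let $n$ be large, and let $W$ be a uniformly random word of length $n$, with
$a$ letters $A$ and $b$ letters $B$. We bound from below the probability that
$W$ begins with $A$, ends with $B$ and has $8\nmid\Phi[W]$. Fix
$\varepsilon_0>0$ so small that, for large $n$, the event
$|a-b|\leqslant2\varepsilon_0\sqrt n$ has probability at most $c_0/4$.

{\it Case 1: $|n-2^s|>\varepsilon_0\sqrt n$ for all $s$.}
Let $q$ be the power of $2$ with $n/2<q<n$. The total degrees in $Q(W)$ lie
between $n$ and $2n$, so only this $q$ contributes in Theorem \ref{explicit}
(a). Put $\lambda=1$ if $q\geqslant(\frac12+\theta)n$, and $\lambda=\frac12$
otherwise. Write $n=n_1+N$ with $n_1\geqslant1$ and
\[
\lambda n_1+(\tfrac12+\theta)N=q+O(1).
\]
Up to $O(1)$, the number $N$ is $(n-q)/(\frac12-\theta)$ or
$(q-\frac n2)/\theta$ respectively. In both cases
$N\geqslant\varepsilon_0\sqrt n$.

Suppose that the first $n_1$ letters of $W$ include $a_1$ letters $A$ and $b_1$
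letters $B$. With probability bounded from below in terms of $\varepsilon_0$,
the first letter is $A$ and $|a_1-b_1|\leqslant\theta N/10$. Fix such letters
and put
\[
\xi_0=(\alpha\beta)^{-q}M(w_{n_1})\cdots M(w_1)\,{}^t(1,0).
\]
The top homogeneous part of its first entry is
$\alpha^{2a_1-q}\beta^{2b_1-q}$. Since $m(0)$ is invertible, the bottom
homogeneous part of one of its entries is $\alpha^{a_1-q}\beta^{b_1-q}$. So (ii)
holds for $z_0=2\lambda(a_1,b_1)-(q,q)$. Our choices give
$-z_0/N\in\mathcal K$. We apply Proposition \ref{hit} to the remaining $N$
letters, with $z_t=(1-t/N)z_0$ and $\Sigma=\emptyset$. With conditional
probability at least $c_0$, the word $W$ ends with $B$ and
$\Phi[W]\equiv2\pmod4$.

{\it Case 2: $|n-2^s|\leqslant\varepsilon_0\sqrt n$ for some $s$.}
Define
\begin{align*}
\Xi_0&=\sum_{s_2(q)=2}(\alpha\beta)^{-q}\cdot{}^t(1,0),\\
\Xi_t&=M(w_t)\Xi_{t-1}+\sum_{q'\in\mathcal P,\ q'\geqslant n^{1/4}}
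(\alpha\beta)^{-q'}S(U_t)\cdot{}^t(1,0),
\end{align*}
where $U_t$ consists of the first $t$ letters of $W$. The right side of Theorem
\ref{explicit} (b) is $\CT_1\Xi_n$. The added terms are supported in
\[
\Sigma=\{(i-q',-i-q'):\ i>0,\ q'\in\mathcal P,\ q'\geqslant n^{1/4}\}.
\]
This set lies in the half-plane $i_1>i_2$, and we choose a path on the other
side. Fix $w_1=\alpha$. Put $N=n-1$, $\xi_t=\Xi_{t+1}$,
$q_0=2^{s-1}+2^{s-10}$ and
\[
z_0=(1-q_0,-q_0),\qquad
z_t=\Bigl(1-\frac tN\Bigr)z_0+\frac\theta{10}\min(t,N-t)\cdot(-1,1).
\]
Since $q_0/N\to\frac12+\theta$, condition (i) holds. The second entry of
$\xi_0$ gives (ii). To check (iii), suppose first that
$\min(t,N-t)\geqslant n^{1/4}/2$. Then the distance from $z_t$ to the half-plane
is at least $\theta n^{1/4}/20$. Otherwise $z_t$ is within $n^{1/4}/2$ of $0$ or
of $z_0$, and both of these points have distance at least $n^{1/4}$ from
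$\Sigma$.

By Proposition \ref{hit}, with probability at least $c_0/2$ the word $W$ begins
with $A$, ends with $B$ and has $\CT_1\Xi_n=1$. With probability at least
$c_0/4$, we have in addition $|a-b|>2\varepsilon_0\sqrt n$. Then Theorem
\ref{explicit} (b) applies and gives $\Phi[W]\equiv4\pmod8$.

This proves the theorem for large $n$. By \eqref{pole}, $\zeta_2(n)\neq0$ for odd
$n\geqslant3$. For even $n\geqslant6$, the non-zero product
$\zeta_2(3)\zeta_2(n-3)$ is a sum of values of weight $n$. So
$N_2(n)\geqslant1$ for all $n\geqslant5$, and we cover the remaining weights by
decreasing $c$.
\end{proof}

\subsection{Odd primes}

\begin{proof}[Proof of Theorem \ref{odd}]
Let $n$ be large, and let $q$ be the power of $p$ with
$\sqrt n\leqslant q<p\sqrt n$. Choose $k$ prime to $p$ with
$q\leqslant n-kq\leqslant3q$. Then $k<q$. Put $n'=kq$ and $r=(p+1)/2$. Consider
the words $W=W_1\cdots W_k$ with $|W_i|=q$, where $W_1$ has $(r-1)q/p$ letters
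$A$ and every other $W_i$ has $rq/p$ letters $A$. We claim that
\begin{equation}\label{exact}
v_p(\Phi[W])=v_p(p^{n'}/n'!).
\end{equation}

We have $(p-1)v_p(p^j/j!)=(p-2)j+s_p(j)$, where $s_p$ is the digit sum in base
$p$. This is strictly larger for $j>n'$ than for $j=n'$. Indeed,
$s_p(j)>s_p(n')$ if $j<n'+q$, and otherwise
$(p-2)(j-n')\geqslant q>s_p(n')$. In particular $\mu_{n'}=v_p(p^{n'}/n'!)$.

Insert \eqref{T} into \eqref{multi}, and compute $n'!\,p^{-n'}\Theta[W]$ modulo
$p$. By the last paragraph, only the first term of each $T[U_i]$ contributes,
and $1+pg$ may be replaced by $1$. The factorization $W=U_1\cdots U_l$ then
carries the multinomial coefficient $n'!/\prod|U_i|!$. Modulo $p$, this vanishes
unless $|U_i|=k_iq$ for integers $k_i$, and in that case it equals
$k!/\prod k_i!$. Moreover $g(x)^q\equiv g(X)$, where $X=x^q$. Hence
\[
n'!\,p^{-n'}\Theta[W]\equiv\pm k!\,\Theta'[FE^{k-1}]\pmod p .
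\]
Here $E,F$ are new letters, and $T'=T'_-\Theta'T'_+$ is the factorization, with
respect to $X$, of
\[
T'=\exp\bigl(\varphi\cdot(E+XF)\bigr),\qquad\varphi=g(X)X^{-r}.
\]
Write $\varphi=\varphi_-+g_r+\varphi_+$ according to the sign of the exponent.
For a series $Z$, put $Z_F=\sum_iZ[FE^i]E^i$. For $F=0$ the three factors are
$\exp(\varphi_-E)$, $\exp(g_rE)$ and $\exp(\varphi_+E)$. So
\[
X\,\frac{\exp(\varphi E)-1}E=T'_F
=(T'_-)_F\exp((g_r+\varphi_+)E)+\Theta'_F\exp(\varphi_+E)+(T'_+)_F .
\]
Multiply by $\exp(-\varphi_+E)$ and take the constant term in $X$. We get
$\Theta'_F=g_{r-1}\exp(g_rE)$. Thus
$k!\,\Theta'[FE^{k-1}]=k\,g_{r-1}g_r^{k-1}$ is a unit, and \eqref{exact} follows
from \eqref{phitheta}.

There are $\binom q{rq/p}\geqslant2^{h_pq}/(q+1)$ choices for each $W_i$. At
least one ninth of the words $W$ begin with $A$ and end with $B$. So
$N_p(n')\geqslant2^{h_pn-O_p(\sqrt n\log n)}$.

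It remains to pass from $n'$ to $n$. Let $\bk$ be admissible of weight $l$, and
suppose $\zeta_p(\bk)\zeta_p(d)\neq0$. Then some term of the harmonic product is
non-zero. We recover $\bk$ from the index of that term by subtracting $d$ from
one entry, and deleting the entry if it becomes $0$. Hence
$N_p(l+d)\geqslant N_p(l)/(l+d)$ whenever $\zeta_p(d)\ne0$. The difference
$n-n'$ is a large odd number or a sum of two such numbers, so \eqref{single}
gives the required bound. Finally $h_p>1-1/p^2$, because $H(t)>4t(1-t)$ for
$0<t<\frac12$.
\end{proof}

\subsection{The exponential rate}
Let $\chi(\bk)$ be the value of $\mathbb L_p(\zeta_p^I(\bk))$ at $\tau=0$. These
numbers satisfy the harmonic product formulae. By \eqref{crit}, $(\bk,1)$
diverges if $\chi(\bk)\neq0$. The following identity is formal, and we claim no
novelty for it.

\begin{lem}\label{cyclic}
Place $k_1,\dots,k_m$ on a circle. A non-empty set $\Gamma$ of the $m$ gaps cuts
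the circle into $|\Gamma|$ indices; let $\chi_\Gamma$ be the product of their
values under $\chi$. Then
\[
\sum_{\Gamma\neq\emptyset}(-1)^{|\Gamma|}\chi_\Gamma
=(-1)^m\chi(k_1+\dots+k_m).
\]
\end{lem}

\begin{proof}
It suffices to check this for the series
$\sum x_{i_1}^{k_1}\cdots x_{i_m}^{k_m}$. A sequence $(i_1,\dots,i_m)$ occurs in
the term of $\Gamma$ exactly when $\Gamma$ contains all the gaps with
$i_t\geqslant i_{t+1}$, where $t$ is read modulo $m$. There is at least one such
gap. So the signs cancel unless every gap is of this kind, that is, unless
$i_1=\dots=i_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
By Theorem \ref{two}, we may assume that $p$ is odd. Let $\delta_l$ be the
proportion of the indices of weight $l$ with $\chi\neq0$. Then
$\delta_l\leqslant2^{1-l}D_p(l+1)$. Suppose that $b=\sum_ll\delta_l$ is finite.
Choose an integer $R>64b^2$, and then $L\geqslant1$ with
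$2R^2\sum_{l>L}l\delta_l\leqslant\frac14$. For a large integer $s$, put
\[
n_{ij}=1+(p-1)(p^s+i-j)\qquad(1\leqslant i,j\leqslant R).
\]
By \eqref{pole}, the number $p^{-n_{ij}}\zeta_p(n_{ij})$ has valuation $-1-s$ for
$i=j$, and valuation bounded independently of $s$ for $i\neq j$. So for large
$s$ the matrix $(\zeta_p(n_{ij}))$ has rank $R$. We will show that its rank is
at most $64b^2$.

Take strings of sites $Y,Y',U_1,\dots,U_R,V_1,\dots,V_R$ with lengths
\[
|Y|=|Y'|=2L,\qquad|U_i|=(p-1)i,\qquad|V_j|=(p-1)(p^s-j)+1-4L .
\]
Mark each site independently with probability $\frac12$. Close up
$YU_iY'V_j$ to a circle with $n_{ij}$ sites. An {\sf arc} runs from a marked site
to a marked site, at most once around the circle. The distances between its
successive marks form an index, and we call the arc {\sf live} if $\chi$ of this
index is non-zero. The expected number of live arcs of length $l$ through a
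given edge is at most $l\delta_l$. By Markov's inequality, the following
conditions hold simultaneously with probability at least $\frac14$.
\begin{itemize}
\item $Y$ contains a mark.
\item On none of the $R^2$ circles does a live arc of length greater than $L$
pass through the middle edge of $Y$ or of $Y'$.
\item At most $8b$ live arcs of length at most $L$ pass through each of these
two edges.
\end{itemize}
Fix such a marking. The arcs in the last condition lie inside $Y$ or $Y'$, so
they do not depend on $(i,j)$.

Apply Lemma \ref{cyclic} to each circle. Group the non-zero terms according to
the two arcs through the middle edges. There are at most $64b^2$ groups. Within
a group, the remaining arcs cut the stretch containing $U_i$ and the stretch
containing $V_j$ independently. So the sum of a group is a function of $i$ times
a function of $j$. The same is true of the sign $(-1)^m$, where $m$ is the number
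of marks. Hence $(\zeta_p(n_{ij}))$ has rank at most $64b^2<R$, a contradiction.
\end{proof}

\end{document}
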